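\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\px}{\partial_x}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{propn}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\theoremstyle{remark}
\newtheorem{rk}[thrm]{Remark}
\numberwithin{equation}{section}

\title[Sharp local well-posedness]{Sharp large data local well-posedness for a class of KdV-type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $s>\frac52$ we determine which polynomials $F$, vanishing to second order at the origin, make the equation
\[
(\partial_t+\px^3)u=F(u,u_x,u_{xx})
\]
locally well-posed in $H^s(\R)$. When $F$ has no $uu_{xx}$ term, Harrop-Griffiths obtained well-posedness for $s>\frac92$. We lower this to $s\geq\frac{11}4$, with unconditional uniqueness, and to $s>\frac52$ if $u_{xx}^3$ is also absent. Both results extend to systems with smooth nonlinearities. Conversely, a $u_{xx}^3$ term causes norm inflation for $\frac52<s<\frac{11}4$, and a $uu_{xx}$ term leaves generic data in $H^s$ without any solution.
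\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Sobolev regularity needed to solve
\begin{equation}\label{eq:pde}
\left\{\begin{array}{l}(\partial_t+\px^3)u=F(u,u_x,u_{xx}),\qquad x\in\R,\\[4pt] u(0)=u_0,\end{array}\right.
\end{equation}
for data of arbitrary size. For the moment $u$ is real or complex valued, and $F$ is a polynomial over the same field whose monomials have degree at least two.

The Airy flow can recover at most two derivatives, and does so only if the coefficient of $u_{xx}$ obeys a Mizohata-type integrability condition \cite{A,JO}. For this reason general $F$ have been treated in spaces that impose decay: weighted spaces by Kenig-Ponce-Vega \cite{KPV} and Kenig-Staffilani \cite{KS}, and spaces with $l^1$ spatial summability by Harrop-Griffiths \cite{HG1}. In $H^s$ itself, Pilod \cite{P} showed that the term $uu_{xx}$ prevents the solution map from being $C^2$.

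Harrop-Griffiths \cite{HG2} proved that, without this term, \eqref{eq:pde} is locally well-posed in $H^s$ for $s>\frac92$, with lower exponents for particular monomials. To our knowledge this has remained the best result for the whole class. For real linear combinations of $u_x^2$, $u_xu_{xx}$ and $u_{xx}^2$, Hirayama-Kinoshita-Okamoto \cite{HKO} reached $H^3$, and $H^2$ in the absence of $u_{xx}^2$. Chen-Chen-Wang \cite{CCW} recently treated cubic terms carrying two derivatives in total, in $H^{3/4}$ and for data small in $L^2$. For semilinear Schr\"odinger equations, Kondo-Okamoto \cite{KO} have characterised the well-posed nonlinearities at high regularity, with non-existence for a dense set of data in the remaining cases.

We give a complete answer for \eqref{eq:pde} in the range $s>\frac52$, where the $H^s$ norm controls the arguments of $F$ pointwise.

\begin{thrm}\label{thrm:main}
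Let $s>\frac52$. The equation \eqref{eq:pde} is locally well-posed in $H^s$ if and only if both of the following hold:
\begin{enumerate}
\item the coefficient of $uu_{xx}$ in $F$ is zero;
\item either $s\geq\frac{11}4$, or the coefficient of $u_{xx}^3$ in $F$ is zero.
\end{enumerate}
\end{thrm}

By a \emph{solution} on an interval $I$ we mean a distributional solution in $L^\infty(I;H^s)$. It is Lipschitz in time with values in $H^{s-3}$, so the initial condition makes sense. \emph{Local well-posedness} means that for each ball of $H^s$ there is $T>0$ with three properties. Every $u_0$ in the ball has a solution in $C([-T,T];H^s)$. This solution is unique in that class on every subinterval containing $0$. The map $u_0\mapsto u$ is Lipschitz from the ball to $C([-T,T];H^s)$.

Both halves of Theorem \ref{thrm:main} hold more generally. From now on $u$ takes values in $\R^n$, and $F=F(u,p,q)$ is a smooth map $\R^{3n}\to\R^n$ with $F(0)=0$ and $DF(0)=0$. Let $B(u,q)$ be the part of its Taylor expansion that is bilinear in $(u,q)$, and let $F_3(q)$ be the cubic part of $F(0,0,q)$.

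\begin{thrm}\label{thrm:wp}
Suppose that $B=0$, and either $s\geq\frac{11}4$, or $s>\frac52$ and $F_3=0$. Then \eqref{eq:pde} is locally well-posed in $H^s$. Uniqueness holds in $L^\infty_tH^s$, and higher Sobolev regularity of the data persists on the same time interval.
\end{thrm}

\begin{thrm}\label{thrm:ill}~

a) (Non-existence) Suppose that for some $e\in\R^n$ the matrix $B(e,\cdot)$ has an eigenvalue with non-zero real part, and let $s>\frac52$. Then the data that have a solution on some interval $[0,T]$, $T>0$, form a meagre subset of $H^s$.

b) (Norm inflation) Suppose that $B=0$ and $F_3(e)=-e$ for some $e\neq0$, and let $\frac52<s<\frac{11}4$. Then there are $t_j\to0^+$ and solutions $u_j\in C([0,t_j];H^\infty)$ with
\[
\|u_j(0)\|_{H^s}\to0,\qquad\|u_j(t_j)\|_{H^s}\to\infty.
\]
\end{thrm}

Theorem \ref{thrm:main} follows on taking $n=1$ or $2$. Indeed, $B(u,q)=cuq$ and $F_3(q)=bq^3$. If $c\neq0$ we use (a) with $e=\bar c$. If $c=0$ and $b\ne0$ we use (b) with $e^2=-1/b$. When $u$ is real and $b>0$, we first apply the reflection $(t,x)\mapsto(-t,-x)$, which changes the signs of $B$ and $F_3$.

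\begin{rk}
Theorem \ref{thrm:wp} covers polynomials involving complex conjugates. The example $F=-u_{xx}^3$ shows that $\frac{11}4$ is the optimal exponent for the class in \cite{HG2} even if only positive times are considered. For real $u$ and $b>0$ our norm inflation occurs at negative times, and we leave open the one-sided forward problem below $\frac{11}4$. Unlike \cite{HG2}, we do not give a formula for $T$ in terms of the norm of the data.
\end{rk}

The exponent can be read off from a wave packet of frequency $N$, length $N^{1/2}$ and unit $H^s$ norm. It stays coherent for unit time and has $|u_{xx}|\sim N^{7/4-s}$. The term $u_{xx}^3$ therefore changes its amplitude at the rate $N^2|u_{xx}|^2\sim N^{11/2-2s}$.

To prove Theorem \ref{thrm:wp} we first remove the worst quadratic terms by a normal form \cite{S}, which here can be taken to be a global diffeomorphism in the variables $(u,u_x)$. The remaining terms are controlled by bilinear $L^2$ estimates. We derive these from an interaction Morawetz identity, an approach taken from \cite{PV,IT}; see \cite{TZ} for a related treatment of mKdV. Large data are handled by Kato's smoothing identity \cite{K} with an exponential weight, which plays the role of the gauge in \cite{HG2,HKO}. We use Tao's frequency envelopes \cite{T}, and time intervals whose length depends on the frequency, as in \cite{KT,IKT}. An induction on that length shows that \emph{every} solution obeys the dispersive bounds. Since we work with systems, the same bounds then apply to difference quotients of solutions.

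Section \ref{sect:spaces} introduces the function spaces and Section \ref{sect:lin} contains the linear theory. The normal form is constructed in Section \ref{sect:nf}. Theorems \ref{thrm:wp} and \ref{thrm:ill} are proved in Sections \ref{sect:wp} and \ref{sect:ill}.

\begin{rk}
For particular $F$, such as the KdV nonlinearity, one can go far below $\frac52$. Our proof also gives more when the polynomial in Theorem \ref{thrm:main} is affine in $u_{xx}$ and has no $uu_{xx}$ term. Then $F=\px\Phi_1(u,u_x)+\Phi_0(u,u_x)$ and Lemma \ref{lem:nf} applies to $u$ itself. This yields well-posedness for $s\geq\frac74$, and for $s>\frac32$ if $u_x^2u_{xx}$ is absent.
\end{rk}

\section{Function spaces and estimates}\label{sect:spaces}

\subsection{Definitions}
Write $L=\partial_t+\px^3$. The frequencies $K,M,N$ range over $1,2,4,\dots$. Fix a smooth even $\chi\colon\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Let $P_{\leq N}$ have symbol $\chi(\xi/N)$, and put $P_1=P_{\leq1}$ and $P_N=P_{\leq N}-P_{\leq N/2}$ for $N>1$. The corresponding Fourier supports lie in $\Omega_1=[-2,2]$ and $\Omega_N=\{N/2\leq|\xi|\leq2N\}$. Set
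\[
w_N=P_Nw,\qquad\kappa_N(x)=N\langle Nx\rangle^{-4},\qquad w_N^*=\kappa_N*|w_N|.
\]
Then $|\px^jw_N|\lesssim N^jw_N^*$ for $j\geq0$, and also for $j=-1$ if $N>1$.

We say that $G$ vanishes to order $m$ if $G(w)=O(|w|^m)$ near $0$. We freely use the Moser product and composition estimates in $H^\sigma$, $\sigma>\frac12$. In particular, composition with a smooth map fixing $0$ is Lipschitz on bounded subsets of $H^\sigma$.

Let $I=[t_0,t_1]$ have length at most $1$. Space-time norms are taken over $I\times\R$, and $L^pL^q=L^p_tL^q_x$. A real function $v\in C(I;L^2)$ is \emph{$N$-admissible} if its spatial Fourier support lies in $\Omega_N$ and $Lv\in L^1L^2$. For such $v$ put
\[
[v]_N^2=\|v\|_{L^\infty L^2}^2+N^{1/3}\|v\|_{L^6}^2+\|v\,Lv\|_{L^1}.
\]
We obtain norms from this quantity by dualising twice:
\[
\|f\|_{Y_N}=\sup_{[v]_N\leq1}\|fv\|_{L^1},\qquad\|z\|_{X_N}=\sup_{\|f\|_{Y_N}\leq1}\|zf\|_{L^1}.
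\]
Here $f$ and $z$ need not be frequency localised. Both norms depend monotonically on the absolute value of the function, and we use them for vector valued functions too. They are invariant under translation in $x$, so convolution with $\kappa_M$ is uniformly bounded on them. Clearly
\[
\|f\|_{Y_N}\leq\|f\|_{L^1L^2},\qquad\|v\|_{X_N}\leq[v]_N.
\]

By van der Corput's lemma, the kernel of $e^{-t\px^3}1_{\Omega_N}(D)$ is $O((N|t|)^{-1/2})$ for $|t|\leq1$; for $N=1$ this is trivial. The $TT^*$ argument then gives the Strichartz estimate
\begin{equation}\label{est:str}
\|v\|_{L^\infty L^2}+N^{1/6}\|v\|_{L^6}\lesssim\|v(t_*)\|_{L^2}+N^{-1/6}\|h\|_{L^{6/5}}
\end{equation}
whenever $v$ is $N$-admissible, $Lv=1_{\Omega_N}(D)h$ and $t_*\in I$.

\begin{lem}\label{lem:X}~

a) (Transference) If $\|gv\|_{L^pL^q}\leq C[v]_N$ for all $N$-admissible $v$, then $\|gz\|_{L^pL^q}\leq C\|z\|_{X_N}$ for all $z$. In particular,
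\[
\|z\|_{L^\infty L^2}+N^{1/6}\|z\|_{L^6}\lesssim\|z\|_{X_N}.
\]

b) (Subintervals) If $I$ is the union of the intervals $I_1$ and $I_2$, then
\[
\|z\|_{X_N(I_1)}\leq\|z\|_{X_N(I)}\lesssim\|z\|_{X_N(I_1)}+\|z\|_{X_N(I_2)}.
\]
\end{lem}

\begin{proof}
In (a) the hypothesis gives $\|gh\|_{Y_N}\leq C\|h\|_{L^{p'}L^{q'}}$, and we conclude by duality.

For (b), restricting $v$ to a subinterval does not increase $[v]_N$. Hence extending $f$ by zero does not increase its $Y_N$ norm, which gives the first bound. By \eqref{est:str}, extending $v$ from $I_j$ to $I$ by free solutions increases $[v]_N$ by at most a constant factor. Hence $\|f\|_{Y_N(I_j)}\lesssim\|f\|_{Y_N(I)}$, which gives the second.
\end{proof}

\subsection{Bilinear estimates}
From $L(v^2)=3\px(v_x^2)+2vLv$ we obtain Kato's identity
\begin{equation}\label{eq:kato}
\frac d{dt}\int\phi v^2\,dx+3\int\phi_xv_x^2\,dx=\int(L\phi)v^2\,dx+2\int\phi\,vLv\,dx.
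\end{equation}

\begin{propn}\label{propn:bil}
There is a dyadic constant $\Delta\geq4$ such that the following hold.

a) (Separated frequencies) If $\Delta K\leq N$, then
\[
\|gz\|_{L^2}\lesssim N^{-1}\|g\|_{X_K}\|z\|_{X_N}.
\]

b) (Comparable frequencies) If $\Delta^{-1}<K/N<\Delta$, then
\begin{align*}
\|gz\|_{L^2}&\lesssim|I|^{1/4}N^{-1/4}\|g\|_{X_K}\|z\|_{X_N},\\
\||g|^{3/2}z\|_{L^2}&\lesssim|I|^{1/8}N^{-3/8}\|g\|_{X_K}^{3/2}\|z\|_{X_N}.
\end{align*}
\end{propn}

\begin{proof}
a) By two applications of Lemma \ref{lem:X}(a), it suffices to bound the left side by $N^{-1}[g]_K[z]_N$ for admissible $g$ and $z$. Let $g^y=g(t,x+y)$ and $\phi=\int_{-\infty}^x(g^y)^2$. Then
\[
L\phi=3(g^y_x)^2+2\int_{-\infty}^xg^yLg^y,
\]
so \eqref{eq:kato} gives
\[
\|g^yz_x\|_{L^2}^2\leq\|g^y_xz\|_{L^2}^2+C[g]_K^2[z]_N^2.
\]
Let $J=\sup_y\|g^yz\|_{L^2}$, which is finite by Bernstein's inequality. We have $N|z|\lesssim\kappa_N*|z_x|$ and $|g_x|\lesssim K\kappa_K*|g|$. Hence, by Minkowski's inequality,
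\[
NJ\lesssim\sup_y\|g^yz_x\|_{L^2},\qquad\sup_y\|g^y_xz\|_{L^2}\lesssim KJ.
\]
Thus $NJ\lesssim KJ+[g]_K[z]_N$, and the first term is absorbed if $\Delta$ is large.

b) Interpolation between $L^2$ and $L^6$ gives
\[
\|z\|_{L^4}\lesssim|I|^{1/8}N^{-1/8}\|z\|_{X_N},\qquad\|z\|_{L^5}\lesssim|I|^{1/20}N^{-3/20}\|z\|_{X_N}.
\]
Now apply H\"older's inequality.
\end{proof}

\subsection{A pointwise estimate}
Fix an integer $k\geq3$. Given $w$, define
\[
S=\sum_Kw_K^*,\qquad S_N=\sum_K\min(1,K/N)^kw_K^*.
\]
Throughout, $\Pi$ denotes either the identity or one of the operators $P_{\leq K}$, and no constant depends on this choice.

\begin{lem}\label{lem:pt}
Let $G$ be smooth and vanish to order $m\geq1$. If $\sum_K\|w_K\|_{L^\infty}\leq R$, then for $j=0,1,2$,
\[
|\Pi P_N\px^jG(w)|\lesssim_{R,G,k}N^j\kappa_N*(S^{m-1}S_N).
\]
\end{lem}

\begin{proof}
The kernel of $\Pi P_N\px^j$ is $O(N^j\kappa_N)$ and $S_1=S$, so we may assume $N>1$. Since $|G(w)-G(P_{\leq N}w)|\lesssim S^{m-1}S_N$, it remains to consider $G(P_{\leq N}w)$. The kernel of $\Pi P_N\px^{j-k}$ is $O(N^{j-k}\kappa_N)$, so it suffices to bound $N^{-k}\px^kG(P_{\leq N}w)$. For $1\leq i\leq k$, H\"older's inequality gives
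\[
N^{-i}|\px^iP_{\leq N}w|\lesssim\sum_{K\leq N}(K/N)^iw_K^*\leq S^{1-i/k}S_N^{i/k}.
\]
A term of the chain rule with $l$ differentiated factors is therefore bounded by $|D^lG(P_{\leq N}w)|S^{l-1}S_N\lesssim S^{m-1}S_N$, because $S\lesssim R$.
\end{proof}

\section{Linear estimates}\label{sect:lin}

\subsection{The Airy equation}

\begin{propn}\label{propn:airy}
If $z$ is $N$-admissible, then
\[
[z]_N\lesssim\|z(t_0)\|_{L^2}+\|Lz\|_{Y_N}.
\]
\end{propn}

\begin{proof}
The quantity $[z]_N$ is finite, and the energy identity gives
\[
\|z\|_{L^\infty L^2}^2+\|zLz\|_{L^1}\leq\|z(t_0)\|_{L^2}^2+3[z]_N\|Lz\|_{Y_N}.
\]
For a real test function $h$, solve $Lv=1_{\Omega_N}(D)h$ with $v(t_1)=0$. The multipliers $1_{\Omega_N}(D)$ are uniformly bounded on $L^{6/5}$, so \eqref{est:str} gives $[v]_N\lesssim N^{-1/6}\|h\|_{L^{6/5}}$. Since
\[
\iint zh=-\int z(t_0)v(t_0)-\iint vLz,
\]
we obtain $N^{1/6}\|z\|_{L^6}\lesssim\|z(t_0)\|_{L^2}+\|Lz\|_{Y_N}$. The two bounds prove the proposition.
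\end{proof}

\subsection{A large integrable coefficient}
Let $a_0=a_0(x)\geq0$ with $\|a_0\|_{L^1}\leq R$, and let $\lambda\geq1$. Define
\[
a=\langle\cdot\rangle^{-2}*a_0,\qquad\phi(x)=\exp\Big(\lambda\int_{-\infty}^xa\Big),\qquad\|g\|_a^2=\int_I\!\int a\phi|g|^2\,dx\,dt.
\]
In this subsection $C_\lambda$ denotes constants depending only on $R$ and $\lambda$, and all other constants are absolute.

\begin{propn}\label{propn:weight}
Let $N$ be sufficiently large in terms of $R$ and $\lambda$. Then
\begin{equation}\label{est:a}
\|\kappa_N*g\|_a\lesssim\|g\|_a,\qquad N\|g\|_a\leq C_\lambda\|g\|_{X_N}.
\end{equation}
Suppose also that $z$ is $N$-admissible and $|Lz|\leq|f|+N^2\kappa_N*(a|g|)$. Then, with $E=\|z(t_0)\|_{L^2}+\|f\|_{Y_N}$,
\begin{equation}\label{est:weight}
[z]_N\leq C_\lambda(E+N\|g\|_a),\qquad N\|z\|_a\leq C_\lambda E+C\lambda^{-1}N\|g\|_a.
\end{equation}
\end{propn}

\begin{proof}
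We have $|a'|+|a''|\lesssim a\leq R$. Hence $1\leq\phi\leq C_\lambda$, $\phi'=\lambda a\phi\leq C_\lambda$ and $|\phi'''|\leq C_\lambda a\phi$. For large $N$,
\[
a(x+y)\lesssim\langle y\rangle^2a(x),\qquad\phi(x+y)\leq(1+C_\lambda|y|)\phi(x)\lesssim\langle Ny\rangle\phi(x).
\]
Since $\int\langle Ny\rangle^2\kappa_N(y)\,dy\lesssim1$, Young's inequality gives the first part of \eqref{est:a}, and also
\begin{equation}\label{est:pair}
\iint\phi|v|\,\kappa_N*(a|g|)\lesssim\|v\|_a\|g\|_a.
\end{equation}

In particular $N\|v\|_a\lesssim\|v_x\|_a$ for $N$-admissible $v$. For large $N$ we can therefore absorb the term containing $\phi'''$ in \eqref{eq:kato}, which leaves
\begin{equation}\label{est:smooth}
\lambda N^2\|v\|_a^2\lesssim C_\lambda\|v(t_0)\|_{L^2}^2+\iint\phi|vLv|.
\end{equation}
So $N\|v\|_a\leq C_\lambda[v]_N$, and transference completes the proof of \eqref{est:a}. Together with \eqref{est:pair}, this shows that
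\[
\|N^2\kappa_N*(a|g|)\|_{Y_N}\leq C_\lambda N\|g\|_a.
\]
The first part of \eqref{est:weight} now follows from Proposition \ref{propn:airy}. Finally, \eqref{est:smooth} and \eqref{est:pair} with $v=z$ give
\[
\lambda N^2\|z\|_a^2\leq C_\lambda E(E+N\|g\|_a)+CN^2\|z\|_a\|g\|_a.
\]
The second part follows from the arithmetic-geometric mean inequality.
\end{proof}

\section{A change of variables}\label{sect:nf}

\begin{lem}\label{lem:nf}
Let $\Phi_0,\Phi_1\colon\R^m\times\R^m\to\R^m$ be smooth and vanish to order two. Suppose that the quadratic part of $\Phi_1(U,U')$ is a function $\mathcal Q(U')$ of $U'$ alone. Then there are a diffeomorphism $\Theta(U)=U+O(|U|^2)$ of $\R^m$ and smooth maps $\Psi_0,\Psi_1$, vanishing to orders two and three respectively, with the following properties. First,
\[
\Psi_1(0,V')=\Phi_1(0,V')-\mathcal Q(V').
\]
Second, if $\rho>\frac32$, $U\in L^\infty H^\rho$ and $V=\Theta(U)$, then the equations
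\begin{align}
LU&=\px\Phi_1(U,U_x)+\Phi_0(U,U_x),\label{eq:U}\\
LV&=\px\Psi_1(V,V_x)+\Psi_0(V,V_x)\label{eq:V}
\end{align}
are equivalent.
\end{lem}

\begin{proof}
Let $\Theta(U)=U-\frac13\chi(|U|/r)\mathcal Q(U)$. For small $r>0$ we have $|D\Theta-\mathrm{Id}|\leq\frac12$ everywhere, so $\Theta$ is a global diffeomorphism. With $U=\Theta^{-1}(V)$ and $U'=D\Theta(U)^{-1}V'$, define
\begin{align*}
\Psi_1(V,V')&=D\Theta\,\Phi_1+\tfrac32D^2\Theta(U',U'),\\
\Psi_0(V,V')&=D\Theta\,\Phi_0-D^2\Theta(U',\Phi_1)-\tfrac12D^3\Theta(U',U',U').
\end{align*}
Here the derivatives of $\Theta$ are evaluated at $U$, and the $\Phi_j$ at $(U,U')$. Since $\frac32D^2\Theta(0)(U',U')=-\mathcal Q(U')$, these maps vanish to the stated orders and have the first property.

For smooth $U$ the chain rule gives
\[
LV=D\Theta\,LU+\tfrac32\px\big(D^2\Theta(U_x,U_x)\big)-\tfrac12D^3\Theta(U_x,U_x,U_x),
\]
and hence
\[
LV-\px\Psi_1-\Psi_0=D\Theta(U)\,(LU-\px\Phi_1-\Phi_0).
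\]
As $\rho>\frac32$, multiplication is continuous from $H^\rho\times H^{\rho-3}$ to $H^{\rho-3}$. Either equation therefore implies $U_t,V_t\in L^\infty H^{\rho-3}$, and the identity extends to such $U$ by mollification. Multiplication by $D\Theta(U)$ is invertible on $H^{\rho-3}$, which proves the equivalence.
\end{proof}

Now assume $B=0$, and let $Q(p,q)$ be the quadratic part of $F(0,p,q)$. For $U=(u,p)$ and $U'=(u',p')$ in $\R^{2n}$ put
\[
\tilde F(U,U')=F(u,p,p')+Q(u',p')-Q(p,p'),
\]
and consider the system
\[
Lu=\tilde F(U,U_x),\qquad Lp=\px\tilde F(U,U_x).
\]
It implies $L(p-u_x)=0$. So, for the data $(u_0,\px u_0)$, its solutions in $L^\infty H^{s-1}$ are exactly the pairs $(u,u_x)$ with $u$ a solution of \eqref{eq:pde}.

Because $B=0$, the quadratic part of $\tilde F$ has the form $Q(U')+Q_0(U)$. The system is thus \eqref{eq:U} with
\[
\Phi_1=(0,\tilde F-Q_0(U)),\qquad\Phi_0=(\tilde F,DQ_0(U)U'),
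\]
and Lemma \ref{lem:nf} applies. The function
\[
w=(w^\flat,w^\sharp)=(V,V_x),\qquad V=\Theta(u,u_x),
\]
then solves
\begin{equation}\label{eq:w}
Lw=\G(w),\qquad\G(w)=\px^2G_2(w)+\px G_1(w)+G_0(w),
\end{equation}
where $G_2=(0,\Psi_1)$, $G_1=(\Psi_1,\Psi_0)$ and $G_0=(\Psi_0,0)$. In blocks of size $n$,
\begin{equation}\label{eq:cubic}
G_2(0,0,u',p')=(0,0,0,F_3(p'))+O(|p'|^4).
\end{equation}

Conversely, \eqref{eq:w} implies $L(w^\sharp-\px w^\flat)=0$, and this remains true if $\G$ is replaced by $\Pi\G$. The constraint $w^\sharp=\px w^\flat$ is therefore propagated. The correspondence between $u\in H^s$ and $w\in H^{s-2}$ is Lipschitz on bounded sets in both directions. Hence it suffices to study \eqref{eq:w} in $H^\sigma$ with $\sigma=s-2$.

\section{Proof of Theorem \ref{thrm:wp}}\label{sect:wp}

By reflection we need only consider $t\geq0$. We study the system
\begin{equation}\label{eq:model}
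Lw=\Pi\G(w)+f,
\end{equation}
with any number of components. Here $\G$ has the form in \eqref{eq:w}, with arbitrary smooth maps $G_2$, $G_1$, $G_0$ vanishing to orders three, two and two. We distinguish two cases.

\textbf{Case I.} No further assumption is made.

\textbf{Case II.} We have $f=0$ and $w=(w^\flat,w^\sharp)$ with $w^\sharp=\px w^\flat$, and $G_2(0,\cdot)$ vanishes to order four.

By \eqref{eq:cubic}, the condition $F_3=0$ places us in Case II.

\subsection{The a priori estimate}
Fix $0<\delta<\frac14$ and an integer $k\geq3$. An \emph{envelope} is a sequence $c_N\geq0$ such that $N^{1/2}c_N$ is non-increasing and $N^{k-2}c_N$ is non-decreasing. Sums and minima of envelopes are envelopes, and
\begin{equation}\label{est:env}
\sum_M\min(1,M/N)^{k-1}\max(1,M/N)^{1/4}c_M\lesssim c_N.
\end{equation}

\begin{propn}\label{propn:apriori}
For each $R\geq1$ there are $\eps,C>0$ with the following property. Let $0<T\leq\eps$ and set
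\[
d_N=\begin{cases}\min(RN^{-\frac12-\delta},\,\eps T^{-\frac14}N^{-\frac34})&\text{in Case I},\\ RN^{-\frac12-\delta}&\text{in Case II}.\end{cases}
\]
Suppose that $w$ solves \eqref{eq:model} on $[0,T]$ and
\begin{equation}\label{hyp:d}
\|w_N\|_{L^\infty L^2}+\|f_N\|_{L^1L^2}\leq d_N\quad\text{for all }N.
\end{equation}
If $c$ is an envelope with $\|w_N(0)\|_{L^2}+\|f_N\|_{L^1L^2}\leq c_N$ for all $N$, then
\[
\|w_N\|_{X_N([0,T])}\leq Cc_N\quad\text{for all }N.
\]
\end{propn}

In the proof, implicit constants depend only on $R$, $\delta$, $k$ and the $G_j$. The sequence $d$ is an envelope. By \eqref{hyp:d} and Bernstein's inequality,
\begin{equation}\label{est:crude}
S\lesssim1,\qquad w_N^*\leq S_N\lesssim N^{-\delta},\qquad\|S_N\|_{L^\infty L^2}\lesssim d_N.
\end{equation}
Lemma \ref{lem:pt} gives
\begin{equation}\label{est:crude2}
\|\Pi P_N\G(w)\|_{L^\infty L^q}\lesssim N^2\|S_N\|_{L^\infty L^q},\qquad q=2,\infty.
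\end{equation}
In particular, the components of $w_N$ are $N$-admissible.

For $1\leq\Lambda<\infty$ let $\I_N$ consist of the compact subintervals of $[0,T]$ of length at most $\Lambda N^{-2}$. For $\Lambda=\infty$ let $\I_N=\{[0,T]\}$. Define
\[
\alpha_N=\alpha_N(\Lambda)=\sup_{I\in\I_N}\|w_N\|_{X_N(I)}.
\]

\begin{lem}\label{lem:boot}
There is $C_1$ such that for every $A\geq1$ the following holds, provided $\eps$ is small in terms of $A$. Let $\Lambda\in[1,\infty]$, let $c$ be an envelope, and suppose that
\[
\alpha_N\leq Ad_N,\qquad\|w_N(\min I)\|_{L^2}+\|f_N\|_{L^1L^2}\leq c_N
\]
for all $N$ and all $I\in\I_N$. Then $\alpha_N\leq C_1c_N$ for all $N$.
\end{lem}

\begin{proof}[Proof of Proposition \ref{propn:apriori}]
Proposition \ref{propn:airy}, \eqref{est:crude} and \eqref{est:crude2} give $\alpha_N(1)\leq C_0d_N$. Lemma \ref{lem:X}(b) gives $\alpha_N(2\Lambda)\leq C_2\alpha_N(\Lambda)$. Take $A=\max(C_0,C_1C_2)$. Using Lemma \ref{lem:boot} with $c=d$, we obtain $\alpha_N(2^j)\leq Ad_N$ for all $N$ by induction on $j$. Choosing $2^j\geq N^2$ shows that $\alpha_N(\infty)\leq Ad_N$. Now apply the lemma with $\Lambda=\infty$ and the given envelope $c$.
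\end{proof}

\subsection{Proof of Lemma \ref{lem:boot}}
We may replace $c$ by $c+\nu d$ and let $\nu\to0$ at the end, so we assume that $c_N>0$ and
\[
\alpha=\sup_N\alpha_N/c_N<\infty.
\]
We shall choose $\lambda$ independently of $A$, then a large frequency $N_0$, and then $\eps$. Set
\[
\eta=A^2(N_0^{-\delta}+N_0^3\eps^{1/8}).
\]
The last two choices make $\eta$ as small as we wish. We assume $\eta\leq1$, so that $TN_0^3\leq1$. Implicit constants are independent of $A$, $\lambda$, $N_0$, $\eps$ and $\Lambda$.

\textbf{Step 1: Low frequencies.} Split $S=S^l+S^h$, where $S^l=\sum_{K\leq N_0}w_K^*$, and let
\[
a_0(x)=\sum_{K\leq N_0}K^{1+\delta}\sup_{t\in[0,T]}|w_K(t,x)|^2.
\]
By \eqref{est:crude} and \eqref{est:crude2}, for $K\leq N_0$,
\[
\|w_K\|_{L^2_xL^\infty_t}\leq\|w_K(0)\|_{L^2}+\|\partial_tw_K\|_{L^1L^2}\lesssim(1+TK^3)d_K\lesssim K^{-\frac12-\delta}.
\]
So $\|a_0\|_{L^1}\lesssim1$, uniformly in $N_0$. Define $a$ and $\|\cdot\|_a$ as in Section \ref{sect:lin}, and take $N_0$ large enough that Proposition \ref{propn:weight} applies for $N\geq N_0$. By the Cauchy-Schwarz inequality,
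\begin{equation}\label{est:low}
(S^l)^2\lesssim\sum_{K\leq N_0}K^\delta\kappa_K*|w_K|^2\leq a.
\end{equation}

\textbf{Step 2: Products.} Fix $N\geq N_0$ and $I\in\I_N$. Suppose that $\|g\|_{X_M(J)}\leq1$ for all $J\in\I_M$ contained in $I$. Given $K$, put $K'=\max(K,M)$. We split $I$ into at most $\max(1,K'/N)^2$ intervals from $\I_{K'}\subset\I_K\cap\I_M$, apply Proposition \ref{propn:bil} on each, and sum the squares. Since
\[
\frac{\max(1,K'/N)}{K'}\leq\frac1{\min(M,N)},
\]
we obtain on $I\times\R$
\begin{equation}\label{est:sep}
\min(M,N)\|w_K^*g\|_{L^2}\lesssim\alpha_K\qquad\text{if }K/M\notin(\Delta^{-1},\Delta).
\end{equation}
For the remaining $K$ we obtain in the same way
\begin{align*}
\min(M,N)\|w_K^*g\|_{L^2}&\lesssim T^{1/4}M^{3/4}\alpha_K,\\
\min(M,N)\|(w_K^*)^{3/2}g\|_{L^2}&\lesssim T^{1/8}M^{5/8}\alpha_K^{3/2}\lesssim\eta.
\end{align*}
The first of these two bounds is $O(AM^{1/4-\delta})$, and in Case I it is also $O(A\eps)$. Moreover $\sum_K\alpha_K\lesssim A$ and $\sum_{K>N_0}\alpha_K\lesssim\eta$.

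For a function $\Sigma\geq0$, let $\Gamma(\Sigma)$ be the least constant such that
\[
N\|\Sigma\,(\kappa_N*|v|)\|_{L^2}\leq\Gamma(\Sigma)[v]_N,\qquad N\|\Sigma S_N\|_{L^2}\leq\Gamma(\Sigma)\alpha c_N
\]
for all $N$-admissible $v$ on $I$. Apply the preceding bounds with $g$ a multiple of $\kappa_N*|v|$ or of $w_M^*$, and sum in $M$ using \eqref{est:env}. For $\Sigma=(S^h)^{3/2}$, use $S\lesssim1$ to reduce the separated frequencies to \eqref{est:sep}. This gives
\begin{align}
&\Gamma(S)\lesssim A,&&\Gamma(S^h)\lesssim\eta&&\text{in Case I},\label{est:GI}\\
&\Gamma(S)\lesssim AN^{\frac14-\delta},&&\Gamma((S^h)^{3/2})\lesssim\eta&&\text{in Case II}.\label{est:GII}
\end{align}
By the definition of $Y_N$ and the Cauchy-Schwarz inequality,
\begin{equation}\label{est:Y}
\begin{aligned}
\|N^2\kappa_N*(\Sigma^2S_N)\|_{Y_N}&\leq\Gamma(\Sigma)^2\alpha c_N,\\
\|N\kappa_N*(\Sigma S_N)\|_{Y_N}&\lesssim T^{1/2}\Gamma(\Sigma)\alpha c_N.
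\end{aligned}
\end{equation}

\textbf{Step 3: The nonlinearity.} We claim that on $I$ there are a function $r$ and a function $b$ with $N$-admissible components such that
\begin{equation}\label{eq:decomp}
\begin{gathered}
|\Pi P_N\G(w)-Lb|\lesssim|r|+N^2\kappa_N*(aS_N),\\
\|r\|_{Y_N}+N\|b\|_{L^\infty L^2}+N^{-1}\|Lb\|_{L^1L^2}\lesssim\eta\alpha c_N.
\end{gathered}
\end{equation}

In Case I take $b=0$. Lemma \ref{lem:pt} and \eqref{est:low} give
\[
|\Pi P_N\G(w)|\lesssim\kappa_N*\big(N^2aS_N+N^2(S^h)^2S_N+NSS_N\big),
\]
and \eqref{eq:decomp} follows from \eqref{est:GI} and \eqref{est:Y}.

In Case II we separate the cubic Taylor polynomial from $G_2$ and the quadratic one from $G_1$. The remainder of $G_2$ contributes $O(N^2\kappa_N*(S^3S_N))$. Since $S^3\lesssim a+(S^h)^3$, this is acceptable by \eqref{est:GII} and \eqref{est:Y}. The same two estimates give
\begin{equation}\label{est:gain}
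\|N^{3/2}\kappa_N*(S^2S_N)\|_{Y_N}\lesssim A^2N^{-2\delta}\alpha c_N\leq\eta\alpha c_N,
\end{equation}
which covers the remainder of $G_1$. The contribution of $G_0$ is $O(T\alpha c_N)$ in $L^1L^2$.

We are left with monomials $\px(yy')$ and $\px^2(y^\flat yy')$, where $y,y'$ are components of $w$. By the hypothesis on $G_2$, we may take $y^\flat$ to be a component of $w^\flat$. Let $N_1$ be the largest dyadic number not exceeding $\sqrt N$, and let $N_2=N/(16\Delta)$. For $N_0$ large we have $\Delta N_1\leq N_2$.

For $K>N_1$ the constraint gives $|y^\flat_K|\lesssim N^{-1/2}w_K^*$. Also, $P_N$ annihilates a product of three dyadic pieces unless one has frequency $\gtrsim N$. Hence the contribution of $y^\flat-P_{\leq N_1}y^\flat$ is covered by \eqref{est:gain}. The remaining terms have the form $P\px(\ell yy')$, where
\[
(P,\ell)=(\Pi P_N,\,1)\quad\text{or}\quad(P,\ell)=(N^{-1}\Pi P_N\px,\,NP_{\leq N_1}y^\flat).
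\]
In the second instance $|\ell|+|\ell_x|\lesssim N\sum_{K\leq N_1}w_K^*$, again by the constraint. In both instances, \eqref{est:crude2} and \eqref{est:sep} give
\begin{equation}\label{est:ell}
|\ell|\lesssim N,\qquad|L\ell|\lesssim N^2,\qquad\|(|\ell|+|\ell_x|)w_M^*\|_{L^2}\lesssim A\alpha_M\quad(M>N_2).
\end{equation}
Split $y$ and $y'$ at frequency $N_2$. The term in which both are low vanishes.

\emph{Low-high interactions.} These are $P\px(\ell\,P_{\leq N_2}y\;y'_M)$ with $N/4\leq M\leq4N$, and the symmetric terms. If $\ell=1$, then \eqref{est:sep} bounds the $L^1L^2$ norm by $O(T^{1/2}A\alpha c_N)$. Otherwise the term is pointwise
\[
\lesssim N^2\kappa_N*(aS_N+\Sigma^2w_M^*),\qquad\Sigma=\sum_{N_0<K\leq N_2}w_K^*.
\]
By \eqref{est:sep} we have $N\|\Sigma\,(\kappa_N*|v|)\|_{L^2}\lesssim\eta[v]_N$ and $N\|\Sigma w_M^*\|_{L^2}\lesssim\eta\alpha c_N$. So the part containing $\Sigma$ is $O(\eta^2\alpha c_N)$ in $Y_N$.

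\emph{High-high interactions.} These are $P\px(\ell hh')$, where $h=y_M$, $h'=y'_{M'}$ and $M,M'>N_2$. They vanish unless $M\sim M'$. Let $H=\px^{-1}h$ and $H'=\px^{-1}h'$. Two applications of the identity $L(g_1g_2)=g_1Lg_2+g_2Lg_1+3\px(\px g_1\,\px g_2)$ give
\[
3\px(\ell hh')=L(\ell HH')-\mathcal R,
\]
where
\[
\mathcal R=(L\ell)HH'+\ell H'LH+\ell HLH'+3\px\big(\ell_x(hH'+Hh')\big)-3\ell_xhh'.
\]
By \eqref{est:crude} and \eqref{est:crude2},
\[
|h|+M|H|\lesssim w_M^*\lesssim M^{-\delta},\qquad|LH|\lesssim M^{1-\delta},
\]
and likewise for $h'$ and $H'$. Using \eqref{est:ell} term by term, and $M\gtrsim N$, we find
\[
\|P\mathcal R\|_{L^2}+N\|\ell HH'\|_{L^\infty L^2}+\|\ell hh'\|_{L^2}\lesssim AM^{-\delta}(\alpha_M+\alpha_{M'}).
\]
The right side sums over $M\sim M'>N_2$ to $O(AN^{-\delta}\alpha c_N)$. We put the terms $\frac13P(\ell HH')$ into $b$ and the terms $P\mathcal R$ into $r$. The bound for $Lb$ follows from $LP(\ell HH')=3P\px(\ell hh')+P\mathcal R$. This proves \eqref{eq:decomp}.

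\textbf{Step 4: Conclusion.} Let
\[
\beta_N=\sup_{I\in\I_N}N\|w_N^*\|_a,\qquad\beta=\sup_N\beta_N/c_N.
\]
For $N<N_0$, Proposition \ref{propn:airy}, \eqref{est:crude2} and the bound $a\phi\leq C_\lambda$ give
\[
\alpha_N\lesssim(1+TN_0^2\alpha)c_N\leq(1+\eta\alpha)c_N,\qquad\beta_N\leq C_\lambda N_0T^{1/2}\alpha_N\leq C_\lambda\eta\alpha c_N.
\]
For $N\geq N_0$ we have $\beta_N\leq C_\lambda\alpha_N$ by \eqref{est:a}, so $\beta<\infty$. Splitting $I\in\I_N$ as in Step 2, we get
\[
N\|S_N\|_a\leq\sum_M\min(1,M/N)^{k-1}\beta_M\lesssim\beta c_N.
\]
By \eqref{eq:decomp} and Bernstein's inequality, each component of $b$ satisfies $[b]_N\lesssim\eta\alpha c_N$. Apply \eqref{est:weight} to the components of $w_N-b$, and use \eqref{est:a} to return to $w_N^*$. Combining all frequencies, we arrive at
\[
\alpha\leq C_\lambda(1+\eta\alpha+\beta),\qquad\beta\leq C_\lambda(1+\eta\alpha)+C\lambda^{-1}\beta.
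\]
Here $C$ is independent of $\lambda$, and neither constant depends on $A$, $N_0$, $\eps$ or $\Lambda$. Fix $\lambda\geq2C$. Then $\alpha\leq C'(1+\eta\alpha)$, with $C'$ independent of the same four parameters. Choosing $N_0$ and then $\eps$ so that $C'\eta\leq\frac12$ proves the lemma with $C_1=2C'$.\qed

\subsection{Bounds in terms of the data}
Write $E_\rho=\|w(0)\|_{H^\rho}+\|f\|_{L^1H^\rho}$.

\begin{cor}\label{cor:data}
Let $R\geq1$ and $\frac12<\sigma\leq\sigma_1$, with $\sigma_1\geq\frac34$ in Case I. There are $\eps_1,C>0$ with the following property. Suppose that $w\in L^\infty([0,T];H^{\sigma_1})$ solves \eqref{eq:model}, with $E_{\sigma_1}<\infty$, $E_\sigma\leq R$ and $T\leq\eps_1$. In Case I suppose also that $T^{1/4}E_{3/4}\leq\eps_1$. Then $w\in C([0,T];H^{\sigma_1})$ and
\[
\|w\|_{L^\infty H^\rho}\leq CE_\rho,\qquad\rho=\sigma,\sigma_1.
\]
\end{cor}

\begin{proof}
Choose $\delta>0$ with $\frac12+\delta<\min(\sigma,\frac34)$, and choose $k>\sigma_1+2$. We use the envelope
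\[
c_N=\sum_M\min\big((M/N)^{1/2},(M/N)^{k-2}\big)\big(\|w_M(0)\|_{L^2}+\|f_M\|_{L^1L^2}\big).
\]
Whenever Proposition \ref{propn:apriori} applies, Young's inequality gives
\begin{equation}\label{est:l2}
\sum_NN^{2\rho}\|w_N\|_{L^\infty L^2}^2\lesssim E_\rho^2,\qquad\tfrac12<\rho<k-2.
\end{equation}
The proposition applies on all sufficiently short subintervals, with constants depending on $w$. Hence $w\in C([0,T];H^{\sigma_1})$.

Now use the proposition with $6R$ in place of $R$. Let $C_3\geq1$ be such that \eqref{est:l2} then implies $\|w\|_{L^\infty H^\rho}\leq C_3E_\rho$ for $\rho=\sigma,\sigma_1,\frac34$. Suppose that on $[0,T']\subset[0,T]$ we have
\[
\|w\|_{L^\infty H^\sigma}\leq2C_3R\quad\text{and, in Case I,}\quad T^{1/4}\|w\|_{L^\infty H^{3/4}}\leq2C_3\eps_1.
\]
The Duhamel integral of $\Pi\G(w)$ is then $O(T)$ in $H^{\sigma-2}$ and, by the equation, $O(1)$ in $H^\sigma$. Interpolation gives $\|w\|_{L^\infty H^{1/2+\delta}}\leq R+1$ if $\eps_1$ is small. For small $\eps_1$, \eqref{hyp:d} therefore holds on $[0,T']$, and the assumed bounds improve by a factor of two. A continuity argument finishes the proof.
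\end{proof}

\subsection{Existence of a solution}
Let $\G$ be as constructed in Section \ref{sect:nf}. Take $\sigma\geq\frac34$ in Case I and $\sigma>\frac12$ in Case II. Let $w(0)\in H^{\sigma_1}$ be the datum corresponding to $u_0$, where $\sigma_1\geq\sigma$ and $\|w(0)\|_{H^\sigma}\leq R$.

The map $P_{\leq K}\G$ is Lipschitz on bounded subsets of $H^{\sigma_1}$. So Picard iteration solves \eqref{eq:model} locally with $\Pi=P_{\leq K}$ and $f=0$, and the solution satisfies $w^\sharp=\px w^\flat$. By Corollary \ref{cor:data}, these solutions extend to a time $T=T(R,\sigma,\sigma_1)$ and are bounded in $L^\infty H^{\sigma_1}$ uniformly in $K$. Their time derivatives are bounded in $L^\infty H^{\sigma_1-3}$. By the Arzel\`a-Ascoli theorem, a subsequence converges locally uniformly to a solution $w\in L^\infty H^{\sigma_1}$ of \eqref{eq:w}. The corollary shows that $w\in C([0,T];H^{\sigma_1})$. Taking $\sigma_1=\sigma$ proves existence.

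\subsection{Uniqueness and Lipschitz dependence}\label{sect:diff}
Suppose that $Lw^i=\G(w^i)+f^i$ for $i=1,2$. For $\mu>0$ put $z=(w^1-w^2)/\mu$. The triple $(w^1,w^2,z)$ solves a system of the form \eqref{eq:model}, with forcing $(f^1,f^2,(f^1-f^2)/\mu)$ and nonlinearities
\[
\Big(G_j(w^1),\;G_j(w^2),\;\int_0^1DG_j\big(\theta w^1+(1-\theta)w^2\big)z\,d\theta\Big).
\]
These vanish to the required orders and do not depend on $\mu$. The hypotheses of Case II are also inherited by the triple.

Let $w^1,w^2\in L^\infty H^\sigma$ be any two solutions with $f^i=0$ and data of norm at most $R$. Take $\mu>\|w^1(0)-w^2(0)\|_{H^\sigma}$. The triple has data of norm at most $2R+1$, so Corollary \ref{cor:data} bounds $z$ on an interval whose length is independent of $\mu$. Letting $\mu$ decrease, we obtain there
\[
\|w^1-w^2\|_{L^\infty H^\sigma}\leq C(R)\|w^1(0)-w^2(0)\|_{H^\sigma}.
\]
This proves Lipschitz dependence and, by iteration, uniqueness on any interval.

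Finally, if $w(0)\in H^{\sigma_1}$, then uniqueness identifies $w$ with the $H^{\sigma_1}$ solution constructed above. The lifespan of that solution depends on the data only through its $H^\sigma$ norm. Finitely many steps therefore give persistence of regularity. In view of Section \ref{sect:nf}, Theorem \ref{thrm:wp} is proved.\qed

\section{Proof of Theorem \ref{thrm:ill}}\label{sect:ill}

Let $\theta=Nx+N^3t$. Both parts use the identity
\begin{equation}\label{eq:packet}
L(e^{i\theta}g)=e^{i\theta}(g_t-3N^2g_x+3iNg_{xx}+g_{xxx}).
\end{equation}

\subsection{Non-existence}
We test the equation against a wave packet, as is usual when a Mizohata condition fails; compare \cite{A,JO,KO}.

Let $\mathcal E_m\subset H^s$ be the set of data that have a solution on $[0,1/m]$ with $\|u\|_{L^\infty H^s}\leq m$. Any sequence of such solutions has a subsequence converging locally uniformly together with two spatial derivatives. Hence $\mathcal E_m$ is closed, and it suffices to show that its interior is empty.

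Suppose instead that $g\in C_c^\infty$ is an interior point. Changing the sign of $e$ if necessary, we may assume that $B(e,\cdot)$ has an eigenvalue with negative real part. For large $\ell$ put
\[
\underline u=g+\ell^{-2/3}\chi(x/\ell-4)e,\qquad W_*=(\ell^{-2/3}e,0,0).
\]
Then $\|\underline u-g\|_{H^s}\lesssim\ell^{-1/6}$, and $(\underline u,\underline u_x,\underline u_{xx})=W_*$ on $[3\ell,5\ell]$. Moreover,
\[
\partial_qF(W_*)=\ell^{-2/3}B(e,\cdot)+O(\ell^{-4/3}).
\]
The transpose of this matrix therefore has a unit eigenvector $\zeta\in\C^n$ with eigenvalue $-\mu$, where $\re\mu\geq c\ell^{-2/3}$ and $c>0$ is independent of $\ell$.

For $0\leq t\leq t_N=\ell/(3N^2)$, the function
\[
\psi=e^{i\theta}\chi(x+3N^2t-\tfrac92\ell)\,\zeta
\]
is supported in $(3\ell,5\ell)$. For every real $\rho$ we have $\|\psi\|_{H^\rho}\lesssim N^\rho$ and, by \eqref{eq:packet},
\[
\|L\psi\|_{H^\rho}+\|\psi_{xx}+N^2\psi\|_{H^\rho}\lesssim N^{\rho+1}.
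\]
There is $\nu>0$, independent of large $\ell$ and $N$, such that
\[
u_0=\underline u+\nu N^{-s}\re\psi(0)\in\mathcal E_m.
\]
Let $u$ be a corresponding solution. Put $y=u-\underline u$, $Y=(y,y_x,y_{xx})$ and
\[
J(t)=N^s\int y\cdot\psi\,dx,
\]
where the dot product is bilinear. Then $|J(t)|\leq C_*$, with $C_*$ independent of $\ell$ and $N$.

Fix $\ell$ and let $N\to\infty$. Then $J(0)\to\frac\nu2\|\chi\|_{L^2}^2$. Uniformly on $[0,t_N]$, the function $y$ is bounded in $H^s$ and tends to zero in $H^{s-3}$. As $s>\frac52$, it follows that $\|Y\|_{L^\infty}\to0$. On the support of $\psi$,
\[
Ly=F(W_*)+DF(W_*)Y+\mathcal R(Y),
\]
where $\mathcal R$ is smooth and vanishes to order two. The Moser estimates give
\[
\|\mathcal R(Y)\|_{H^{s-2}}\lesssim\|Y\|_{L^\infty}\|Y\|_{H^{s-2}}=o(1).
\]

Now $J'=N^s\int(Ly\cdot\psi+y\cdot L\psi)\,dx$. The term $\partial_qF(W_*)y_{xx}$ contributes $\mu N^2J+O(N)$, the term $\mathcal R(Y)$ contributes $o(N^2)$, and all the others contribute $O(N)$. Thus $J'=\mu N^2J+o(N^2)$, and
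\[
J(t_N)=e^{\mu\ell/3}J(0)+o(1).
\]
It follows that $\frac\nu2\|\chi\|_{L^2}^2\exp(c\ell^{1/3}/3)\leq C_*$. This is false for large $\ell$, which proves (a).

\subsection{Norm inflation}
We use a Schr\"odinger approximation and a small dispersion limit, following the method of Christ-Colliander-Tao \cite{CCT1,CCT2}. Let $\sigma=s-2\in(\frac12,\frac34)$ and fix a small $\eps>0$.

\textbf{The profile.} There are $\tau_*>0$ and a solution $\psi\in C([0,\tau_*];H^{10})$ of
\begin{equation}\label{eq:profile}
\psi_\tau+3i\psi_{yy}=3|\psi|^2\psi
\end{equation}
with $\psi(0)\in C_c^\infty$, $\|\psi(0)\|_{L^2}=\eps$ and $\|\psi(\tau_*)\|_{L^2}\geq\eps^{-1}$.

To see this, consider $\varphi_\tau+3i\nu^2\varphi_{yy}=3|\varphi|^2\varphi$ with $\varphi(0)=\chi$. For $\nu=0$ the solution is $\chi(1-6\tau\chi^2)^{-1/2}$. Its $L^2$ norm exceeds $2\eps^{-2}\|\chi\|_{L^2}$ at some time $\tau_1<\frac16$. For small $\nu>0$, Duhamel's formula and Gronwall's inequality show that $\varphi$ exists on $[0,\tau_1]$ and stays within $O(\nu^2)$ of this solution in $H^{10}$. Now take $\psi(\tau,y)=r\varphi(r^2\tau,\nu ry)$, with $r$ chosen so that $(r/\nu)^{1/2}\|\chi\|_{L^2}=\eps$.

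From now on constants may depend on $\psi$, but not on $N$.

\textbf{An approximate solution.} Set
\[
\ell=N^{2\sigma-1},\qquad A=N^{\frac12-2\sigma},\qquad T_N=N^{4\sigma-3},\qquad\gamma=\tfrac32-2\sigma\in(0,\tfrac12),
\]
so that
\[
T_N^{-1}=N\ell^{-2}=N^2A^2,\qquad A\ell^{1/2}=N^{-\sigma}.
\]
Evaluate $\psi$ at $(\tau,y)=(t/T_N,(x+3N^2t)/\ell)$ and define
\[
\omega_1=2A\re(\psi e^{i\theta}),\qquad\omega_3=2A^3N^{-1}\re(\tfrac{3i}8\psi^3e^{3i\theta}).
\]
Let $\mathbf e=(0,0,0,e)$, $\tilde w=(\omega_1+\omega_3)\mathbf e$ and $f=L\tilde w-\G(\tilde w)$. By \eqref{eq:cubic}, $G_2(\omega\mathbf e)=-\omega^3\mathbf e+O(\omega^4)$. The leading part of $-\px^2(\omega_1^3)$ is
\[
2A^3N^2\re\big(3|\psi|^2\psi e^{i\theta}+9\psi^3e^{3i\theta}\big).
\]
Its first harmonic is matched by $L\omega_1$, by \eqref{eq:packet} and \eqref{eq:profile}. Its third harmonic is matched by $L\omega_3$, since $Le^{3i\theta}=-24iN^3e^{3i\theta}$.

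Each remaining term of $f$, and of $N^{-1}f_x$, has $L^2_x$ norm at most a constant times $A^3N^2\ell^{1/2}=T_N^{-1}N^{-\sigma}$ times one of the following factors.
\begin{center}\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|l}
Factor&Origin\\\hline
$(N\ell)^{-1}$&the other terms in which a derivative falls on $\psi$\\
$A^2N^{-1}$&cubic terms containing $\omega_3$\\
$A$&the quartic remainder of $G_2$\\
$(AN)^{-1}$&$G_1$ and $G_0$
\end{tabular}
\end{center}
All four factors are at most $N^{-\gamma}$. Put
\[
\|g\|_*=\|g\|_{H^\sigma}+T_N^{1/4}\|g\|_{H^{3/4}}.
\]
Since $T_N^{1/4}=N^{\sigma-3/4}$, interpolation between $L^2$ and $H^1$ gives
\begin{equation}\label{est:app}
\sup_{0\leq t\leq\tau_*T_N}\|\tilde w(t)\|_*\lesssim1,\qquad\int_0^{\tau_*T_N}\|f\|_*\,dt\lesssim N^{-\gamma}.
\end{equation}

\textbf{The exact solution.} Let $u$ be the maximal smooth solution, provided by Theorem \ref{thrm:wp}, with data
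\[
u_0=-N^{-2}\omega_1(0)e\in C_c^\infty.
\]
Let $w$ be the corresponding solution of \eqref{eq:w}. For large $N$ we have $\|u_0\|_{H^s}\leq2\eps$. Since $\Theta(U)=U+O(|U|^2)$, we also have $\|w(0)-\tilde w(0)\|_*\lesssim N^{-1}$.

Divide $[0,\tau_*T_N]$ into $m$ equal intervals $[t_j,t_{j+1}]$, and set
\[
\mu_j=\|(w-\tilde w)(t_j)\|_*+N^{-\gamma}.
\]
Suppose that $w$ exists up to time $t_j$ and that $\mu_j\leq1$. Consider the triple $(w,\tilde w,(w-\tilde w)/\mu_j)$ of Section \ref{sect:diff}, starting at time $t_j$. By \eqref{est:app} it satisfies $E_\sigma+T_N^{1/4}E_{3/4}\leq R$, with $R$ independent of $j$, $m$ and $N$. Hence
\[
(t_{j+1}-t_j)^{1/4}E_{3/4}\leq(\tau_*/m)^{1/4}R.
\]
We can thus fix $m$, independently of $N$, so that Case I of Corollary \ref{cor:data} applies with $\sigma_1=\frac34$. It gives $\|w-\tilde w\|_*\lesssim\mu_j$ on the part of $[t_j,t_{j+1}]$ where $w$ exists. In particular the $H^{3/4}$ norm of $w$ stays bounded, so $w$ extends to $t_{j+1}$, and $\mu_{j+1}\lesssim\mu_j$.

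By induction, for large $N$ the solution exists on $[0,\tau_*T_N]$ and $\mu_m\lesssim N^{-\gamma}$. Therefore
\[
\lim_{N\to\infty}\|w(\tau_*T_N)\|_{H^\sigma}=\sqrt2\,|e|\,\|\psi(\tau_*)\|_{L^2}\geq\sqrt2\,|e|\,\eps^{-1},
\]
while $\tau_*T_N\to0$. The map $u\mapsto w$ sends bounded subsets of $H^s$ to bounded subsets of $H^\sigma$. Letting $\eps\to0$, with $N$ sufficiently large for each $\eps$, proves (b).\qed

\end{document}
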